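\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theoremint}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampleint}[theoremint]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\NE}{NE}

\title[Anticanonical maps via anticanonical forms]{Anticanonical maps of Fano type varieties\\ via anticanonical forms}
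\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Choi, Hwang and Park on anticanonical models. The characterization of Fano type varieties is deduced from an elementary equality of rings of forms, with no Zariski decomposition, minimal model program or $\Q$-Gorenstein hypothesis. The same equality simplifies the factorization of the anticanonical map. We also show that the two descriptions of redundant rays in their paper differ, and determine the one for which the factorization holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex, normal and projective. Sakai \cite{S} studied a rational surface with big anticanonical divisor through its anticanonical model, and Choi, Hwang and Park \cite{CHP} extended his results to Fano type varieties of any dimension. We reprove their two main theorems. The method is to regard an anticanonical ring as a ring of forms on the function field, so that the rings of birational varieties can be compared by inclusion.

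The first theorem recognizes Fano type from the anticanonical model. It is proved in Section \ref{modelsec}.

\begin{theoremint}\label{antimodel}
Let $X$ be a normal projective variety with $-K_X$ big and $R(-K_X)$ finitely generated, and put $Y=\Proj R(-K_X)$. Then $X$ is of Fano type if and only if $Y$ is a klt Fano variety.
\end{theoremint}

For $\Q$-Gorenstein $X$ this is \cite[Theorem 1.1]{CHP}, and it is also due to Cascini and Gongyo \cite[Theorem 1.1]{CG}. The proof in \cite{CHP} passes to a birational Zariski decomposition and compares coefficients on a log resolution. The proof in \cite{CG} runs a $-K_X$-MMP for one implication. For the other, it combines Hu and Keel's description of the map to $\Proj$ \cite[Lemma 1.6]{HK} with the extraction theorem of \cite{BCHM}. Zhu \cite{Z} recently removed the $\Q$-Gorenstein hypothesis. His argument, and the shorter one by Jiang included there, rely on \cite{BCHM} and on the $\Q$-Gorenstein case.

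Our proof uses none of these tools and gives both implications at once. When $-K_X$ is big, the ring of forms $R(-K_X)$ determines whether $X$ is of Fano type (Lemma \ref{kltform}). A few lines of commutative algebra on the standard affine charts of $Y$ show that $-K_Y$ is ample and that
\begin{equation}\label{key}
R(-K_X)=R(-K_Y)
\end{equation}
as rings of forms (Proposition \ref{samering}). The theorem follows.

The second theorem is \cite[Theorem 1.2]{CHP}, again without the $\Q$-Gorenstein hypothesis.

\begin{theoremint}\label{antimap}
Let $X$ be a variety of Fano type. Then $R(-K_X)$ is finitely generated, and the anticanonical map $f:X\dashrightarrow Y=\Proj R(-K_X)$ fits into a commutative diagram
$$
\xymatrix{
& X'_{mint} \ar@{-->}[r]^{r}  \ar[d]_{\varphi} \ar[rd]^{\widetilde{f}} & X'_{nrd} \ar[d]^{\pi}\\
X_q \ar@{-->}[r]^s \ar[d]_q   & X' \ar[r]^{f'} & Y \\
X \ar@{-->}@/_1pc/[rru]^f &  &
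}
$$
with the following properties.
\begin{enumerate}
\item $X_q$, $X'$, $X'_{mint}$ and $X'_{nrd}$ are $\Q$-factorial with anticanonical model $Y$, and $f'$ and $\widetilde f$ are anticanonical morphisms.
\item $q$ is a $\Q$-factorialization and $s$ is a finite sequence of log flops.
\item $\varphi$ and $\pi$ are minimal terminal resolutions.
\item $r$ is a redundant MMP and $X'_{nrd}$ is a non-redundant model.
\end{enumerate}
\end{theoremint}

In \cite{CHP}, the variety $X'$ is obtained from the divisorial Zariski decomposition and the theory of Mori dream spaces, and a further theorem factors $s$ into flops. The Zariski decomposition is then followed through each divisorial contraction and flip of $r$. Here a single MMP produces $X'$ and the flops together, and \eqref{key} shows in one line that $r$ preserves the anticanonical model. The construction of $\varphi$ and $r$ by relative MMPs is that of \cite{CHP}. Kim and Lee \cite{KL} have recently adapted that construction to potentially klt pairs.

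Assertion (4) needs a comment. Two descriptions of a redundant $K_Z$-negative extremal ray $\rho$ appear in \cite{CHP}. One is Sakai's condition $P\cdot\rho=0$, where $P$ is the positive part of $-K_Z$. The other, \cite[Definition 4.1.1]{CHP}, asks that the exceptional locus of $\rho$ lie in $\B_+(-K_Z)$. They are asserted to be equivalent in \cite[Proposition 4.2.1]{CHP}, but the second is strictly weaker. We use Sakai's condition, and we prove that the steps of $r$ satisfy both. If ``non-redundant'' is read as excluding all rays of the second kind, then the theorem is false, already for a smooth threefold (Example \ref{example}). Numbered references to \cite{CHP} and \cite{CG} are to the arXiv versions.

Section \ref{prelimsec} introduces anticanonical forms and lists the standard results that we quote. Theorem \ref{antimodel} and its lc analogue occupy Section \ref{modelsec}. Redundant rays are treated in Section \ref{redsec}, and Theorem \ref{antimap} is proved in Section \ref{mapsec}. Section \ref{compsec}, on which the proofs do not depend, contains the example.

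\section{Preliminaries}\label{prelimsec}

We follow \cite{KM} for singularities of pairs and for the minimal model program. Boundaries are effective $\Q$-divisors.

\subsection{Anticanonical forms}

Fix the function field $F$ of a variety of dimension $n$. A \emph{model} is a normal projective variety with function field $F$. All maps between models are the birational maps inducing the identity of $F$, so all diagrams of models commute. We identify a prime divisor $E$ on a model with its discrete valuation ring $\OO_E\subset F$. Thus $V\dashrightarrow V'$ is a \emph{birational contraction} if every prime divisor on $V'$ is a prime divisor on $V$, and it is \emph{small} if $V$ and $V'$ have the same prime divisors.

An \emph{(anticanonical) form of degree $m\geq0$} is an element $\sigma$ of the one-dimensional $F$-vector space $(\bigwedge^n\Omega_{F/\C})^{\otimes(-m)}$. If $\theta_E$ generates $\bigwedge^n\Omega_{\OO_E/\C}$ and $\sigma=u\theta_E^{-m}$, we set $\ord_E\sigma=\ord_Eu$. This number does not involve the choice of a model. For $\sigma\neq0$ and a model $V$, put
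$$
\dv_V\sigma=\sum_{E\subset V}(\ord_E\sigma)E\sim-mK_V.
$$
We define the canonical divisors of all models by one rational $n$-form $\theta$. Then
\begin{equation}\label{div}
\dv_V(u\theta^{-m})=\dv_Vu-mK_V\qquad(u\in F^\times).
\end{equation}

\begin{definition}
The \emph{anticanonical ring} $R(-K_V)$ is the graded ring whose part of degree $m\geq 0$ is
$$
H^0(\OO_V(-mK_V))=\{\sigma\text{ of degree }m\mid\ord_E\sigma\geq0\text{ for all }E\subset V\}.
$$
If it is finitely generated, then $\Proj R(-K_V)$ is the \emph{anticanonical model} of $V$.
\end{definition}

In \cite{CHP} only the degrees divisible by the Cartier index are kept. This makes no difference, since passing to a Veronese subring of a graded domain affects neither finite generation nor $\Proj$. It is clear from the definition that
\begin{equation}\label{monotone}
R(-K_V)\subseteq R(-K_{V'})\quad\text{if $V\dashrightarrow V'$ is a birational contraction,}
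\end{equation}
with equality if the map is small.

\subsection{Varieties of Fano type}

A variety $V$ is of \emph{Fano type} if there is a klt pair $(V,\Delta)$ with $-(K_V+\Delta)$ ample, and it is a \emph{klt Fano variety} if one can take $\Delta=0$. Whether or not $K_V$ is $\Q$-Cartier, $-K_V$ is \emph{big} if $-K_V\sim_\Q A+G$ with $A$ ample and $G$ effective. This holds for every variety of Fano type.

Let $\sigma\in R(-K_V)$ be a nonzero form of degree $m>0$, and put $\Delta_\sigma=\frac1m\dv_V\sigma$. By \eqref{div}, the divisors $\Delta_\sigma$ are exactly the effective $\Q$-divisors $\Delta$ with $K_V+\Delta\sim_\Q0$. Writing $\sigma=u\theta^{-m}$, we have $K_W+\frac1m\dv_W\sigma=\frac1m\dv_Wu$ on every model $W$. Principal divisors are compatible with pull-back, so
\begin{equation}\label{discrep}
a(E;V,\Delta_\sigma)=-\tfrac1m\ord_E\sigma
\end{equation}
for every prime divisor $E$ over $V$. This is the familiar description of Calabi--Yau pairs by volume forms (cf.\ \cite{CK} and \cite[Lemma 3.5]{CG}).

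Call a nonzero form $\sigma$ of degree $m>0$ \emph{klt} if $\ord_E\sigma<m$ for every prime divisor $E$ on every model. By \eqref{discrep}, the pair $(V,\Delta_\sigma)$ is klt exactly when $\sigma$ is. A standard fact (cf.\ \cite[Lemma-Definition 2.6]{PS}) now takes the following shape.

\begin{lemma}\label{kltform}
A model $V$ with $-K_V$ big is of Fano type if and only if $R(-K_V)$ contains a klt form.
\end{lemma}

\begin{proof}
Suppose that $(V,\Delta)$ is klt and $-(K_V+\Delta)$ is ample. Take a general $D\in|-k(K_V+\Delta)|$ with $k$ large and divisible. By Bertini's theorem $(V,\Delta+\frac1kD)$ is klt, so its boundary is $\Delta_\sigma$ for a klt form $\sigma$.

Conversely, let $\sigma\in R(-K_V)$ be klt, and write $-K_V\sim_\Q A+G$ as above. Put $\Delta=(1-\epsilon)\Delta_\sigma+\epsilon G$. Then $-(K_V+\Delta)\sim_\Q\epsilon A$ is ample, and $(V,\Delta)$ is klt for small rational $\epsilon>0$.
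\end{proof}

\subsection{Minimal model program}\label{mmpsec}

A \emph{$\Q$-factorialization} is a small morphism from a $\Q$-factorial model. A \emph{minimal terminal resolution} of $V$ is a morphism $Z\to V$ from a $\Q$-factorial terminal model with $K_Z$ nef over $V$. The relative bigness of $K_Z$ required in \cite{CHP} is automatic for a birational morphism. A \emph{log flop} of $(V,\Delta)$ is the flip, with respect to some divisor, of a small extremal contraction on which $K_V+\Delta$ is numerically trivial.

The following standard results are not used for Theorem \ref{antimodel}.

\begin{enumerate}
\item[(M1)] If $(V,B)$ is klt, then $V$ has a $\Q$-factorialization and the section ring of $K_V+B$ is finitely generated \cite[Corollaries 1.4.3 and 1.1.2]{BCHM}.
\item[(M2)] Let $(V,B)$ be $\Q$-factorial and klt, with $B$ big and $K_V+B$ pseudoeffective. Then some $(K_V+B)$-MMP terminates with a $\Q$-factorial model on which the transform of $K_V+B$ is semiample \cite[Corollaries 1.4.2 and 3.9.2]{BCHM}.
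\item[(M3)] Let $Z\to V$ be a birational morphism with $Z$ $\Q$-factorial and terminal. Then some $K_Z$-MMP over $V$ terminates with a minimal terminal resolution of $V$, and all its models are $\Q$-factorial and terminal (\cite[Corollary 1.4.2]{BCHM}, \cite[Corollaries 3.42 and 3.43]{KM}).
\item[(M4)] (Negativity lemma) If $h:Z\to V$ is a birational morphism, $-D$ is $h$-nef and $h_*D\geq0$, then $D\geq0$ \cite[Lemma 3.39]{KM}.
\item[(M5)] (Cone theorem) If $Z$ is klt, then every $K_Z$-negative extremal ray $\rho$ of $\overline{\NE}(Z)$ is spanned by a curve and has a contraction $c_\rho$ \cite[Theorem 3.7]{KM}.
\end{enumerate}

\section{Anticanonical models and their singularities}\label{modelsec}

In this section, $X$ is a model such that $-K_X$ is big and $R=R(-K_X)$ is finitely generated, and $Y=\Proj R$.

\subsection{The klt case (Proof of Theorem \ref{antimodel})}

For $\Q$-Gorenstein $X$, the next proposition can be extracted from \cite[Lemma 1.6]{HK}. We prove it directly. The claim in the proof is the classical fact that a family of valuations defining a Krull domain contains all the essential ones (cf.\ \cite[Theorem 12.3]{M}).

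\begin{proposition}\label{samering}
$Y$ is a model, $-K_Y$ is $\Q$-Cartier and ample, and $R(-K_Y)=R$.
\end{proposition}

\begin{proof}
The scheme $Y$ is covered by the charts $Y_\sigma=\Spec A_\sigma$, where $\sigma\in R$ is a nonzero form of positive degree and $A_\sigma=R[\sigma^{-1}]_0\subset F$. A function $u$ lies in $A_\sigma$ if and only if $u\sigma^k\in R$ for $k\gg0$. Hence
\begin{equation}\label{chart}
A_\sigma=\bigcap_{E\in\mathcal E_\sigma}\OO_E,
\qquad\text{where }\ \mathcal E_\sigma=\{E\subset X\mid\ord_E\sigma=0\}.
\end{equation}
In particular, $Y$ is normal. Some multiple of $-K_X$ is linearly equivalent to a very ample divisor plus an effective one, so the ratios of forms in $R$ of equal degree generate $F$. Thus $Y$ is a model.

\medskip
\noindent\textbf{Claim.} Every prime divisor of $Y_\sigma$ belongs to $\mathcal E_\sigma$.
\medskip

Let $\mathfrak p\subset A_\sigma$ be a prime of height one, and take $0\neq t\in\mathfrak p$. Let $E_1,\dots,E_l$ be the members of $\mathcal E_\sigma$ along which $t$ vanishes. Each $\mathfrak p_i=\{a\in A_\sigma\mid\ord_{E_i}a>0\}$ is a nonzero prime. Suppose that none of them is contained in $\mathfrak p$. Choose $a_i\in\mathfrak p_i\setminus\mathfrak p$ and put $a=\prod a_i\notin\mathfrak p$. By \eqref{chart}, $a^k/t\in A_\sigma$ for $k\gg0$, so $a^k\in\mathfrak p$, a contradiction. Hence some $\mathfrak p_i$ is contained in $\mathfrak p$, and therefore equals it. Then $(A_\sigma)_{\mathfrak p}\subseteq\OO_{E_i}$. Both are discrete valuation rings of $F$, so they coincide. This proves the claim.

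By the claim, $X\dashrightarrow Y$ is a birational contraction, so $R\subseteq R(-K_Y)$. The claim also says that $\sigma$ has order zero along every prime divisor of $Y_\sigma$. Choose $m>0$ such that $R_m$ generates $\bigoplus_kR_{km}$. The charts $Y_\sigma$ with $\sigma\in R_m$ cover $Y$, and on such a chart
$$
\OO_Y(-kmK_Y)|_{Y_\sigma}=\OO_{Y_\sigma}\cdot\sigma^k=\OO_Y(km)|_{Y_\sigma}
$$
as sheaves of forms of degree $km$. So $-mK_Y$ is an ample Cartier divisor. By Serre's theorem \cite[Exercise II.5.9]{H}, $H^0(\OO_Y(-kmK_Y))=R_{km}$ for $k\gg0$. Thus every form in $R(-K_Y)$ has a power in $R$. It then has no poles on $X$, and so lies in $R$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{antimodel}]
By Proposition \ref{samering}, $X$ and $Y$ have big anticanonical divisors and the same anticanonical ring. By Lemma \ref{kltform}, $X$ is of Fano type if and only if $Y$ is. Since $-K_Y$ is $\Q$-Cartier and ample, $Y$ is of Fano type if and only if $(Y,0)$ is klt.
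\end{proof}

\subsection{The lc case}

Recall that $V$ is of \emph{Calabi--Yau type} if there is an lc pair $(V,\Delta)$ with $K_V+\Delta\sim_\Q0$. For $\Q$-Gorenstein $X$, the following is \cite[Theorem 3.2.1]{CHP} and \cite[Corollary 3.6]{CG}.

\begin{theorem}
Under the assumptions of this section, $X$ is of Calabi--Yau type if and only if $Y$ is lc.
\end{theorem}

\begin{proof}
By \eqref{discrep}, a model is of Calabi--Yau type if and only if its anticanonical ring contains a form $\sigma\neq0$ of degree $m>0$ with $\ord_E\sigma\leq m$ for all $E$. So $X$ is of Calabi--Yau type if and only if $Y$ is. As $-K_Y$ is ample, Bertini's theorem shows that this happens exactly when $Y$ is lc.
\end{proof}

\section{Redundant extremal rays}\label{redsec}

We keep $R$ and $Y$ from Section \ref{modelsec}. Let $Z$ be a $\Q$-factorial terminal model such that $R(-K_Z)=R$ and the anticanonical map $g:Z\to Y$ is a morphism.

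\subsection{Sakai's condition}

Put $P=g^*(-K_Y)$ and $N=-K_Z-P$. Since $R(-K_Z)=R(-K_Y)$, formula \eqref{div} gives
\begin{equation}\label{system}
|-mK_Z|=g^*|-mK_Y|+mN
\end{equation}
for sufficiently divisible $m$. The system $|-mK_Y|$ is free, so $N\geq0$. Thus $P$ is the positive part of $-K_Z$ in the sense of \cite{CHP}.

\begin{definition}\label{reddef}
A $K_Z$-negative extremal ray $\rho$ of $\overline{\NE}(Z)$ is \emph{redundant} if $P\cdot\rho=0$. A \emph{redundant MMP} is a sequence of divisorial contractions and flips of redundant rays. If $Z$ has no redundant ray, it is a \emph{non-redundant model}.
\end{definition}

The next lemma serves only to show that such rays also satisfy \cite[Definition 4.1.1]{CHP}. Recall that $\B_+(D)$ is the intersection of the stable base loci of $D-A$ over all ample $\Q$-divisors $A$.

\begin{lemma}\label{bplus}
Every curve $C$ contracted by $g$ lies in $\B_+(-K_Z)$. In particular, $\Exc(c_\rho)\subseteq\B_+(-K_Z)$ for every redundant ray $\rho$.
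\end{lemma}

\begin{proof}
Suppose that $C\not\subseteq\B_+(-K_Z)$. For some sufficiently divisible $m$ we can write $-mK_Z\sim A+G$, with $A$ very ample, $G\geq0$ and $C\not\subseteq\Supp G$. Then each point of $C$ lies on a member of $|-mK_Z|$ that does not contain $C$. But by \eqref{system}, all such members meet $C$ in the same finite set, namely $C\cap\Supp N$. This is absurd. For the last assertion, note that $\Exc(c_\rho)$ is covered by curves in $\rho$, and that $g$ contracts these curves.
\end{proof}

\subsection{The MMP over the anticanonical model}

The following is the part of \cite[Theorem 4.2.4 and Corollary 4.2.5]{CHP} that we need. With Definition \ref{reddef}, it is a consequence of the cone theorem.

\begin{lemma}\label{relative}
Every $K_Z$-negative extremal contraction $c:Z\to T$ over $Y$ is the contraction of a redundant ray. If $K_Z$ is nef over $Y$, then $Z$ is non-redundant.
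\end{lemma}

\begin{proof}
Let $A$ be ample on $T$. The face $\overline{\NE}(Z)\cap(c^*A)^\perp$ contains a $K_Z$-negative class, so it has a $K_Z$-negative extremal ray $\rho$. By (M5), $\rho$ is spanned by a curve. This curve is contracted by $c$, hence by $g$, so $P\cdot\rho=0$. All curves contracted by $c$ are numerically proportional, so $c=c_\rho$.

A redundant ray is spanned by a $K_Z$-negative curve contracted by $g$. There is no such curve if $K_Z$ is nef over $Y$.
\end{proof}

\section{Factorization of anticanonical maps (Proof of Theorem \ref{antimap})}\label{mapsec}

Let $X$ be of Fano type and put $R=R(-K_X)$. We construct the varieties of the diagram in turn, and check that each has anticanonical ring $R$. This will prove (1).

\medskip
\noindent\emph{Step 1: the morphism $q$.}
By (M1) there is a $\Q$-factorialization $q:X_q\to X$. Since $q$ is small, $-K_{X_q}$ is big and $R(-K_{X_q})=R$. By Lemma \ref{kltform}, $R$ contains a klt form. It defines a klt pair $(X_q,\Delta)$ with $\Delta\sim_\Q-K_{X_q}$. For small rational $\epsilon>0$, the pair $(X_q,(1+\epsilon)\Delta)$ is klt and $K_{X_q}+(1+\epsilon)\Delta\sim_\Q-\epsilon K_{X_q}$. So $R$ is finitely generated by (M1), and Proposition \ref{samering} applies to $Y=\Proj R$.

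\medskip
\noindent\emph{Step 2: the flops $s$.}
We perturb the boundary by a movable divisor, a device that goes back at least to Kawamata \cite{K} (see also \cite[Lemma 5.2.6]{CHP}). Choose $m>0$ such that $R_m$ generates $\bigoplus_kR_{km}$, and write $|-mK_{X_q}|=|M|+G$, where $G$ is the fixed part and $M\geq0$. By the choice of $m$, every member of $|-kmK_{X_q}|$ contains $kG$. Hence
\begin{equation}\label{mobile}
\bigoplus_{k\geq0}H^0(\OO_{X_q}(kM))\simeq\bigoplus_{k\geq0}R_{km},
\end{equation}
and this isomorphism preserves ratios of sections.

For small rational $\epsilon>0$, the pair $(X_q,\Delta+\epsilon M)$ is klt with big boundary, and $K_{X_q}+\Delta+\epsilon M\sim_\Q\epsilon M$. Let $s:X_q\dashrightarrow X'$ be an MMP for this pair as in (M2). A curve contracted in the first step is $M$-negative, so it lies in every member of $|M|$. As $|M|$ has no fixed divisor, this step is a flip. The transform of $|M|$ again has no fixed divisor, so by induction every step is a flip. Since $K_{X_q}+\Delta\sim_\Q0$, these flips are log flops of $(X_q,\Delta)$ and its transforms. This proves (2).

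Because $s$ is small, $R(-K_{X'})=R$, and the semiample divisor $s_*M$ has section ring \eqref{mobile}. The morphism it defines is therefore the anticanonical map $f':X'\to Y$.

\medskip
\noindent\emph{Step 3: the morphism $\varphi$.}
Applying (M3) to a resolution of $X'$, we obtain a minimal terminal resolution $\varphi:X'_{mint}\to X'$. Put $\widetilde f=f'\circ\varphi$. We now use the negativity lemma, as in \cite[Lemma 5.1.1]{CHP} and in Jiang's argument in \cite{Z}. Let $D$ be the divisor on $X'_{mint}$ of a nonzero form in $R_k$. Then $-D\sim kK_{X'_{mint}}$ is $\varphi$-nef and $\varphi_*D\geq0$, so $D\geq0$ by (M4). Together with \eqref{monotone}, this gives $R(-K_{X'_{mint}})=R$.

\medskip
\noindent\emph{Step 4: the map $r$.}
Applying (M3) to $\widetilde f$, we obtain an MMP over $Y$
$$
r:X'_{mint}=Z_0\dashrightarrow Z_1\dashrightarrow\cdots\dashrightarrow Z_l=X'_{nrd}
$$
that ends with a minimal terminal resolution $\pi:X'_{nrd}\to Y$. This proves (3). By \eqref{monotone} and Proposition \ref{samering},
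$$
R=R(-K_{Z_0})\subseteq R(-K_{Z_i})\subseteq R(-K_Y)=R.
$$
So every $Z_i$ has anticanonical ring $R$. Lemma \ref{relative} therefore applies to each $Z_i$, and it gives (4). \hfill$\square$

\section{Comparison between the two notions of redundancy}\label{compsec}

We show that the converse of the last assertion of Lemma \ref{bplus} fails. We also show that no construction of $X'_{nrd}$ can exclude all $K$-negative extremal rays whose exceptional locus lies in $\B_+(-K)$.

\begin{exampleint}\label{example}
Let $S=\PP^1\times\PP^1$ and $p:X=\PP(\OO_S\oplus\OO_S(1,2))\to S$. Let $E$ be the section with normal bundle $\OO_S(-1,-2)$, and let $H_0$ be a section disjoint from $E$. Put $H_1=p^*\OO_S(1,0)$ and $H_2=p^*\OO_S(0,1)$. Then
$$
H_0\sim E+H_1+2H_2,\qquad -K_X\sim E+H_0+2H_1+2H_2\sim2H_0+H_1.
$$
The divisors $H_0,H_1,H_2$ are free and form a basis of $\Pic X$. The dual basis consists of a fibre $\ell_0$ of $p$ and the two rulings $\ell_1,\ell_2$ of $E\simeq S$. So these three curves span the extremal rays of $\overline{\NE}(X)$. Since $H_0^3=4$, the divisor $-K_X$ is free and big, and $X$ is of Fano type.

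We have $K_X\cdot\ell_2=0$, so the anticanonical morphism $f:X\to Y$ contracts the ruling $\ell_2$. By Lemma \ref{bplus}, $E\subseteq\B_+(-K_X)$. The curves in the ray $\rho$ spanned by $\ell_1$ are $E$-negative and cover $E$. As $-K_X$ is free, $P=-K_X$. Therefore
$$
K_X\cdot\ell_1=-1,\qquad \Exc(c_\rho)=E\subseteq\B_+(-K_X),\qquad P\cdot\ell_1=1.
$$
Thus $\rho$ satisfies \cite[Definition 4.1.1]{CHP} but not Sakai's condition.

Now let $Z\to Y$ be any minimal terminal resolution. Both $X$ and $Z$ are terminal with canonical divisor nef over $Y$, so $X\dashrightarrow Z$ is small \cite[Theorem 3.52 and Corollary 3.54]{KM}. Let $D$ be the transform on $X$ of a very ample divisor on $Z$. The system $|D|$ has no fixed divisor, and the deformations of each $\ell_i$ sweep out $X$ or $E$. Hence $D\cdot\ell_i\geq0$ for all $i$, and $D\sim\sum(D\cdot\ell_i)H_i$ is free. So $X\to Z$ is a small morphism, and it is an isomorphism because $Z$ is $\Q$-factorial.

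Consequently $X'_{nrd}\simeq X$ in every diagram for $X$ satisfying (3) of Theorem \ref{antimap}, and this variety carries the ray $\rho$. Non-redundancy in that theorem must therefore be understood in Sakai's sense.
\end{exampleint}

\end{document}
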